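\documentclass[twocolumn,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{The Minimum Duration of a Protective Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single system is in an eigenstate of an unknown Hamiltonian, protected by
a gap $\Delta$. An apparatus coupled to one observable is to find its
expectation value within $\epsilon$, failing with probability at most $\eta$
and disturbing the state with probability at most $\delta$. We prove that
the shortest possible duration is, up to absolute constant factors,
$\Delta^{-1}[\epsilon^{-1}\ln(1/\epsilon)\ln(1/\eta)+\ln(1/\delta)]$.
\end{abstract}
\maketitle

\section{Introduction}
A protective measurement is meant to read an expectation value off a single
quantum system and leave the system as it was \cite{AAV}. Hari Dass
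\cite{hd} argued, by perturbation theory for an adiabatic coupling, that this
cannot be done with certainty in a finite time. Here we determine how close
to certainty one can come. We derive limits on precision, confidence and
disturbance that hold for every apparatus and to all orders in the coupling
(sec II), and construct an apparatus that attains them all at once, up to
constant factors (sec III). The gravitational part of \cite{hd} is not
considered.

\section{Limits on Protective Measurements}
Let the system be in a non-degenerate eigenstate $|\nu\rangle$ of $H_S$, with
eigenvalue at a distance at least $\Delta$ from the rest of the spectrum. We
take $H_S$ to be bounded, but its norm and the number of its levels are
unrestricted. The quantity wanted is $a=\langle\nu|Q_S|\nu\rangle$, where
$\|Q_S\|\le1$. Any such $(H_S,|\nu\rangle,Q_S)$ will be called
{\it admissible}. For a time $T$ the Hamiltonian is (with $\hbar=1$)
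\begin{equation}
H(t)=H_S+H_A(t)+Q_S\,B(t). \label{model}
\end{equation}
Here $H_A(t)$ generates an arbitrary unitary evolution of the apparatus, and
$B(t)$ is a bounded, piecewise continuous apparatus observable of any
strength. The usual choice is $B(t)=g(t)Q_A$. The apparatus starts in a state
$\phi$, and a final projective measurement on it gives a reading $\hat a$.
Mixed states, intermediate measurements and feedback are included by
enlarging the apparatus.

We demand that one and the same apparatus satisfy, for {\it every} admissible
system,
\begin{equation}
{\rm Prob}(|\hat a-a|>\epsilon)\le\eta,\qquad
\langle\nu|\rho_{fin}|\nu\rangle\ge1-\delta, \label{task}
\end{equation}
where $\rho_{fin}$ is the final state of the system. Let $T_{min}$ be the
infimum of the durations for which this is possible. Throughout,
$0<\epsilon,\eta,\delta\le10^{-3}$.

\subsection{Earlier Limits}
With the constant coupling treated in \cite{hd,qh} the disturbance falls as
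$T^{-2}$. Schlosshauer \cite{schl} showed perturbatively that smooth pulses
$g(t)$ give higher powers, and that bump functions give subexponential decay.
He also argued that exponential decay is unattainable. That argument concerns
a fixed pulse shape stretched to length $T$.

Farhi et al \cite{farhi} obtained a polylogarithmic dependence of $T$ on
$\delta$ with a quantum computer that has controlled access to $H_S$. Chen
and King \cite{ck}, using controlled evolution both forwards and
{\it backwards} in time, achieve for $\eta=\delta$
\begin{equation}
T=O\left(\frac{\ln(1/\delta)\,[\ln(1/\delta)+\ln(1/\epsilon)]}
{\Delta\epsilon}\right). \label{ck}
\end{equation}
(They measure disturbance by trace distance, which affects only constants.)
They prove that a time of order $1/\Delta\epsilon$, the Heisenberg limit, is
necessary, and they estimate the cost of the adiabatic method as
$1/(\Delta\epsilon\sqrt\delta)$ up to logarithms. Wada and Yoshioka \cite{wy}
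extend the upper and lower bounds to many observables and copies, with the
same kind of access and again up to logarithms. Such access is not provided
by eqn(\ref{model}), in which $H_S$ is simply always on. Tang and Wright
\cite{tw} have shown, for the different problem of amplitude estimation, that
the lack of an inverse evolution can be costly.

\subsection{The Minimum Duration}
Our result is that, with upper and lower bounds differing by an absolute
constant factor,
\begin{equation}
\boxed{\;T_{min}\asymp\frac1\Delta\left[\frac1\epsilon\,\ln\frac1\epsilon\,
\ln\frac1\eta+\ln\frac1\delta\right].\;} \label{main}
\end{equation}
The same formula holds if only ground states are admitted.

At fixed $\epsilon$ and $\eta$ the least disturbance is therefore exponential
in $\Delta T$. The cost of protecting the state is {\it added} to the cost of
precision, whereas in eqn(\ref{ck}) it multiplies it. For $\eta=\delta$ the
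$\ln^2(1/\delta)$ term of eqn(\ref{ck}) is gone, although $H_S$ is neither
controlled nor reversed. Finally, the factor $\ln(1/\epsilon)$ cannot be
removed, so no apparatus of the form (\ref{model}) reaches the Heisenberg
limit for all admissible systems.

Both lower bounds come from continuing an amplitude to complex values of a
parameter of the system, in the spirit of the polynomial method \cite{beals}.
We need one case of the two-constants theorem \cite{ransford}. Let $f(\tau)$
be analytic with $\|f\|\le M$ for $|\tau|\le r$, and let $\|f\|\le\mu$ on
$[-r,0]$. Then
\begin{equation}
\|f(r/3)\|^3\le\mu M^2. \label{two}
\end{equation}
Indeed, in the disc slit along $[-r,0]$ the harmonic measure of the circle is
$(4/\pi)\re\arctan\sqrt{\tau/r}$, which equals $2/3$ at $\tau=r/3$. For vector
valued $f$ one applies this to its scalar products with unit vectors.

\subsection{The Disturbance Cannot Fall Faster Than Exponentially}
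Take a spin-1/2 with $Q_S=\sigma_x$ and $H_S=-\omega\sigma_z/2$. Let
$U_\omega$ be the full evolution operator, and consider the apparatus vector
that accompanies a spin flip,
\begin{equation}
F(\omega)=\langle\downarrow|U_\omega|\uparrow\rangle\,\phi .
\end{equation}
The Dyson series in $\omega$ shows that $F$ is entire. The anti-Hermitian part
of $H(t)$ has norm $|\im\omega|/2$, so
$\|F(\omega)\|\le e^{T|\im\omega|/2}$. For real $\omega\ge\Delta$ the state
$|\uparrow\rangle$ is an admissible ground state, so $\|F\|\le\sqrt\delta$.

At $\omega=0$ the observable $\sigma_x$ is conserved and
$F(0)=(\phi_+-\phi_-)/2$, where $\phi_\pm$ is $\phi$ evolved with $H_A\pm B$.
Up to phases, these are also the final apparatus states for the ground states
of $H_S=\mp\Delta\sigma_x/2$, which have $a=\pm1$. The sign of $\hat a$
distinguishes them with error at most $\eta$. Splitting their scalar product
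according to this sign gives $|\langle\phi_+|\phi_-\rangle|\le2\sqrt\eta$, and
hence $\|F(0)\|^2\ge\frac12-\sqrt\eta$. Now eqn(\ref{two}) with
$\tau=\Delta-\omega$ and $r=3\Delta$ yields
\begin{equation}
\delta\ge\left(\tfrac12-\sqrt\eta\right)^3e^{-6\Delta T}
\ge\tfrac1{10}\,e^{-6\Delta T}. \label{low1}
\end{equation}

When excited states are admitted, $\|F\|\le\sqrt\delta$ holds for
$\omega\le-\Delta$ too. Since $\re\sqrt{\Delta^2-\omega^2}\ge|\im\omega|$, the
function $F(\omega)\exp(-\frac T2\sqrt{\Delta^2-\omega^2})$ is bounded in the
plane cut along these two rays. The maximum principle at $\omega=0$ then gives
\begin{equation}
\delta\ge\left(\tfrac12-\sqrt\eta\right)e^{-\Delta T}.
\end{equation}
Thus the conclusion of \cite{hd} holds without any assumption of weakness or
adiabaticity.

\subsection{Protective Measurements Do Not Reach the Heisenberg Limit}
The idea is to change $a$ while rearranging the excited levels so that they
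hide most of the change. In this subsection $\Delta=1$.

\medskip\noindent{\bf A family of systems}:\\
Let $H_S$ have the ground state $|\nu\rangle$ at energy $0$ and a band of
states $|\omega\rangle$, $1\le\omega\le2$. Let $Q_S=|e\rangle\langle e|$ with
\begin{equation}
|e\rangle=\sqrt a\,|\nu\rangle+\int_1^2d\omega\sqrt{\rho(\omega)}\,
|\omega\rangle,\quad a+\int_1^2\!\rho=1.
\end{equation}
Put
\begin{equation}
\kappa=\frac{\ln(1/\epsilon)}{2\pi},\qquad r=\frac{13\epsilon}{\kappa},\qquad
\gamma=6r .
\end{equation}
For $\epsilon\le10^{-3}$ we have
\begin{equation}
r\cosh\pi\kappa=\frac{13\pi\sqrt\epsilon\,(1+\epsilon)}{\ln(1/\epsilon)}
\le\frac\pi{16}. \label{small}
\end{equation}
In the plane cut along $[1,2]$ define
\begin{equation}
\zeta(z)=\int_1^2\frac{d\omega}{\omega-z}-\ln2,\qquad
J(z)=-\frac{\sin\kappa\zeta(z)}{z^2}.
\end{equation}
Here $|\im\zeta|<\pi$, $\zeta=z/2+O(z^2)$ near the origin, and
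$|J|\le\cosh(\kappa\im\zeta)/|z|^2$. Cauchy's formula therefore gives
\begin{equation}
J(z)=-\frac\kappa{2z}+\int_1^2\frac{j(\omega)\,d\omega}{\omega-z},
\end{equation}
with $j=\pi^{-1}\im J(\omega+i0)$ and $|j|\le\pi^{-1}\cosh\pi\kappa$. As
$J=O(z^{-2})$ at infinity, $\int j=-\kappa/2$. Our family is
\begin{equation}
a_\tau=\tfrac12(1+\kappa\tau),\qquad\rho_\tau=\tfrac12+\tau j,\qquad
|\tau|\le r .
\end{equation}
By eqn(\ref{small}), $|\tau j|\le1/16$, and so
$|a_\tau-\frac12|=|\tau\int j|\le1/16$. For real $\tau$ these systems are
admissible. Their response function $\langle e|(H_S-z)^{-1}|e\rangle$ is
\begin{equation}
G_\tau(z)=\tfrac12\left(-1/z+\zeta(z)+\ln2\right)+\tau J(z).
\end{equation}

The essential property is that $\im G_\tau$ stays positive on the line
$\im z=\gamma$ even for {\it complex} $\tau$. On this line let
$y=\im\zeta\in(0,\pi)$, so that $\im G_0=\frac12(\gamma/|z|^2+y)$. Convexity of
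$\cosh$ and eqn(\ref{small}) give $r\cosh\kappa y\le\gamma/6+y/16$. If
$|z|\ge\frac12$ then $y/16\le y|z|^2/4$. If $|z|<\frac12$ then
$y=\gamma\int_1^2|\omega-z|^{-2}d\omega\le4\gamma/3$, so $y/16\le\gamma/12$. In
either case $r|J|\le\frac12\im G_0$, whence
\begin{equation}
\im G_\tau(z)\ge\frac\gamma{4|z|^2}\qquad(\im z=\gamma,\ |\tau|\le r).
\label{pos}
\end{equation}

\medskip\noindent{\bf Response of an arbitrary apparatus}:\\
Remove $H_A$ by passing to the interaction picture. Let $\Psi(t)$ be the joint
state, and introduce the apparatus vectors
$h=\langle e|\Psi\rangle/\sqrt{a_\tau}$, $v=Bh$ and $Y(t)=i\int_0^tv$. The
Schr\"odinger equation gives, exactly,
\begin{align}
h(t)&=\phi-i\int_0^t\Gamma_\tau(t-s)B(s)h(s)\,ds, \label{volt}\\
\Phi(\tau)&\equiv\langle\nu|\Psi(T)\rangle=\phi-a_\tau Y(T),
\end{align}
where $\Gamma_\tau(t)=a_\tau+\int\rho_\tau e^{-i\omega t}d\omega$. This kernel is
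affine in $\tau$, so iteration of eqn(\ref{volt}) defines $h$, $Y$ and $\Phi$
as entire functions of $\tau$.

We bound $\Phi$ by the passivity argument of feedback theory \cite{dv}. Set
$B=0$ for $t>T$, and write $\tilde v(z)=\int_0^\infty e^{izt}v\,dt$ with
$z=u+i\gamma$. By eqn(\ref{volt}) the transform of $h-\phi$ is
$-G_\tau\tilde v$. Since $B$ is Hermitian, $\langle v|h\rangle$ is real, even for
complex $\tau$. Parseval's identity, eqn(\ref{pos}) and
$\tilde Y=-\tilde v/z$ give
\begin{align}
\int_0^\infty\!e^{-2\gamma t}\im\langle v|\phi\rangle\,dt
&=\int\frac{du}{2\pi}\,\im G_\tau\,\|\tilde v\|^2\nonumber\\
&\ge\frac\gamma4\int_0^\infty\!e^{-2\gamma t}\|Y\|^2dt .
\end{align}
Now $\im\langle v|\phi\rangle=\frac d{dt}\re\langle Y|\phi\rangle$. Integrating by
parts and completing the square,
\begin{equation}
\int_0^\infty2\gamma e^{-2\gamma t}\,\|Y(t)-4\phi\|^2dt\le16 .
\end{equation}
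As $Y$ is constant after $T$, this implies $\|Y(T)-4\phi\|\le4e^{\gamma T}$.
Therefore, for $|\tau|\le r$,
\begin{equation}
\|\Phi(\tau)\|\le|1-4a_\tau|+4|a_\tau|e^{\gamma T}\le\tfrac72e^{\gamma T}.
\end{equation}

\medskip\noindent{\bf The limit}:\\
Let $\Pi$ project on the readings $\hat a>\frac12+\epsilon$. For
$-r\le\tau\le0$ we have $a_\tau\le\frac12$, so $\|\Pi\Phi\|^2\le\eta$. At
$\tau=r/3$ we have $a_\tau=\frac12+\frac{13}6\epsilon$, so
$\|\Pi\Phi\|^2\ge1-\eta-\delta$. Applying eqn(\ref{two}) to $\Pi\Phi$ gives
$(1-\eta-\delta)^3\le(7/2)^4\eta\,e^{4\gamma T}$. Inserting
$4\gamma=624\pi\epsilon/\ln(1/\epsilon)$ and restoring $\Delta$,
\begin{equation}
T\ge\frac1{2000\,\Delta\epsilon}\,\ln\frac1\epsilon\,\ln\frac1{200\eta}.
\label{low2}
\end{equation}
Eqns(\ref{low1}) and (\ref{low2}) use only ground states, and together they
prove the lower bound in eqn(\ref{main}).

Knowing the observable does not help, since rotating $|e\rangle$ into a fixed
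vector moves all the $\tau$-dependence into $H_S$ and $|\nu\rangle$. Nor is the
continuum essential: sufficiently many discrete levels approximate
$\Gamma_\tau$ uniformly on $[0,T]$, and hence approximate $\Phi$. Both limits
also hold for impulsive or unbounded couplings whose evolution operators are
strong limits of those considered. This follows from Vitali's theorem, since
our bounds on $F$ and $\Phi$ do not depend on the apparatus.

\section{An Apparatus That Attains the Limits}
We let a moving particle, the ``clock'', do the switching. Its whole energy
band is too narrow to pay for a transition of the system, and it can move in
only one direction, so it cannot be reflected. Consequently the coupling may
change abruptly along its path. It crosses a staircase of coupling strengths,
arranged so that the nonlinear parts of the level shifts cancel.

Quantum clocks have been used as exponentially accurate switches by Woods et
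al \cite{woods}, for interactions that commute with $H_S$. Cancelling
nonlinear phases by a high order difference formula is an idea from quantum
gradient estimation \cite{grad}.

In this section $\Delta=2$, and we choose the zero of energy so that
$H_S|\nu\rangle=0$, which changes only an overall phase. The letter $C$ denotes
absolute constants, not always the same.

\subsection{The Set Up}
The clock has position $X$ and momentum $P$, and there is a pointer with
$[Q_A,R_A]=i$. The Hamiltonian is time independent:
\begin{equation}
H=H_S+k(P)+g(X,Q_A)Q_S,\quad k(p)=\tanh\frac{\pi p}4 . \label{H}
\end{equation}
We write $K=k(P)$. The function $k$ maps the strip $|\im p|<1$ one to one onto
the unit disc, and $|k|=1$ on the edges of the strip.

Let $m$ be the least positive integer with $32m2^{-m}\le\epsilon$, so that
$m\le C\ln(1/\epsilon)$. For $j=1,\dots,n$, with $n=2m$, put
$\theta_j=(2j-1)\pi/n$ and
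\begin{equation}
\lambda_j=\frac{\sin\theta_j}8,\qquad
w_j=\frac{2(-1)^{j+1}}{m\sin^2(\theta_j/2)} .
\end{equation}
The interpolation formula of M. Riesz \cite{riesz} states that
$\sum_jw_jt(\theta_j)=8t'(0)$ for every trigonometric polynomial $t$ of degree
at most $m$. The choices $t=1$ and $t=\sin m\theta$ give $\sum w_j=0$ and
$\sum|w_j|=8m$. The choice $t=f(\frac18\sin\theta)$ gives
$\sum w_jf(\lambda_j)=f'(0)$ for polynomials $f$ of degree at most $m$. If $f$
is analytic with $|f|\le1$ for $|\lambda|\le\frac14$, its Taylor remainder at
each $\lambda_j$ is at most $2^{-m}$, so
\begin{equation}
\Big|\sum_jw_jf(\lambda_j)-f'(0)\Big|\le8m2^{-m}\le\frac\epsilon4 .
\label{riesz}
\end{equation}

Let $d\ge1/\epsilon$ be a length to be fixed later. For an eigenvalue $q$ of
$Q_A$ with $|q|\le d$, define
\begin{equation}
l_j=d+d|w_j|+qw_j\ge d,\qquad x_j=l_1+\dots+l_j ,
\end{equation}
and $x_0=0$. We take $g(x,q)=\lambda_j$ on $(x_{j-1},x_j)$, and $g=0$ in all
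other cases. The total length $N=x_n=10md$ does not depend on $q$.

The measurement runs from $-T/2$ to $T/2$, where $T=64N$. Consider the freely
moving normalised packet
\begin{equation}
\varphi_t(x)=\frac1Z\int_{-1/4}^{1/4}dE\;e^{-TE^2-iEt}\,e^{ik^{-1}(E)x}.
\label{packet}
\end{equation}
Plancherel's theorem gives $1/Z\le CT^{1/4}$. The clock starts in
$\varphi_{-T/2}$. The pointer starts in the normalised state
$\chi(q)\propto e^{-\epsilon q^2/2d}$, cut off at $|q|=d$. At the end $K$ and
$R_A$ are measured, and the reading is
\begin{equation}
\hat a=-\frac\pi4(1-K^2)R_A . \label{read}
\end{equation}
None of these choices depends on the system.

\subsection{Stationary States}
As $Q_A$ is conserved we may fix $q$. In this subsection $g(x)$ is any real
profile with $|g|\le\frac18$, and $z$ is a complex energy with
$|z|\le\frac14$.

By analytic perturbation theory \cite{kato}, for complex $|\lambda|<1$ the
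operator $H_S+\lambda Q_S$ has a simple eigenvalue ${\cal E}(\lambda)$, analytic
in $\lambda$, with $|{\cal E}|\le|\lambda|$ and ${\cal E}'(0)=a$. The rest of its
spectrum has modulus at least $2-|\lambda|$. For $|\lambda|\le\frac14$ put
\begin{equation}
p_\lambda=k^{-1}(z-{\cal E}(\lambda)),\quad
|p_\lambda|\le\tfrac4\pi\,{\rm artanh}\,\tfrac12<0.7 . \label{p}
\end{equation}
For real $\lambda$ let $|\nu_\lambda\rangle$ be the normalised eigenvector, and
let $u_\lambda(x)=e^{ip_\lambda x}|\nu_\lambda\rangle$.

We use exponential weights in the manner of Combes and Thomas \cite{ct}. Let
$L_\pm$ be the space of wave functions with finite norm $\|e^{\mp x}f\|$. Let
$L_0=L_+\cap L_-$, with norm $\|f\|_0=\|e^{|x|}f\|$. On $L_\pm$ the operator $K$
multiplies the Fourier transform by $k(p)$ on the line $\im p=\mp1$. By
Cauchy's theorem these actions agree with each other, and with the action on
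$L^2$, wherever two of them are defined. Thus $H$ is defined and bounded on
$L_++L_-$, and the residue theorem gives $Ku_\lambda=k(p_\lambda)u_\lambda$.

On $L_\pm$ the operator $H_S+K$ is normal. Its spectrum has modulus at least
$1$, because $|k|=1$ on these lines and each energy of $H_S$ is either $0$ or
of modulus at least $2$. Since $\|gQ_S-z\|\le\frac12$, the operator $H-z$ has an
inverse ${\cal G}_\pm$ on $L_\pm$, analytic in $z$, with
$\|{\cal G}_\pm\|\le2$.

For constant $g=\lambda$, call these inverses ${\cal G}^\lambda_\pm$. They
multiply the Fourier transform by $(H_S+\lambda Q_S+k(p)-z)^{-1}$. This is
bounded at the ends of the strip, and its only singularity in the strip is a
simple pole at $p_\lambda$. Moving the contour across the strip gives, for
$f\in L_0$,
\begin{equation}
{\cal G}^\lambda_+f-{\cal G}^\lambda_-f=
i\,\frac{\langle\nu_\lambda|\hat f(p_\lambda)\rangle}{k'(p_\lambda)}\,u_\lambda ,
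\label{res}
\end{equation}
where $\hat f(p)=\int e^{-ipx}f\,dx$. The coefficient is at most $C\|f\|_0$, by
eqn(\ref{p}) and $|k'(p_\lambda)|\ge3\pi/16$.

Let $1_\pm$ be the indicator functions of $\pm x>0$. We claim that {\it if
$g=\lambda$ for $x<0$ and $g=\lambda'$ for $x>\ell\ge0$, then $(H-z)\Psi=0$ has
a solution}
\begin{equation}
\Psi=u_\lambda1_-+s\,u_{\lambda'}1_++\xi,\quad
|s|+\|\xi\|_0\le Ce^{2\ell}, \label{scat}
\end{equation}
{\it with $s$ and $\xi$ analytic in $z$.} To see this, let
$f_1=(H-z)(u_\lambda1_-)$. Then
\begin{equation}
f_1=(K-k(p_\lambda))(u_\lambda1_-)=-(K-k(p_\lambda))(u_\lambda1_+).
\end{equation}
The first form lies in $L_-$ and the second in $L_+$, so $\|f_1\|_0\le C$. With
$\Xi=-{\cal G}_+f_1$, the function $\Psi=u_\lambda1_-+\Xi$ is a solution. We can
also write $\Xi={\cal G}_+^{\lambda'}f_2$, where
$f_2=-f_1-(g-\lambda')Q_S\Xi$. Since $g-\lambda'$ vanishes beyond $\ell$, we have
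$\|f_2\|_0\le Ce^{2\ell}$. Eqn(\ref{res}) now gives
$\Xi=s\,u_{\lambda'}+{\cal G}_-^{\lambda'}f_2$ with $|s|\le Ce^{2\ell}$. The claim
follows with $\xi=1_-\Xi+1_+{\cal G}_-^{\lambda'}f_2$.

\subsection{Wave Packets and the Disturbance}
Return to the staircase. Suppose that
\begin{equation}
\Psi_z=u_01_-+s(z)\,u_01_++\xi_z , \label{form}
\end{equation}
where $s$ and $\xi_z\in L^2$ are analytic and $1+|s|+\|\xi_z\|\le M$ for
$|z|\le\frac14$. Suppose also that $\|(H-E)\Psi_E\|\le b$ for real $z=E$. We
show that
\begin{multline}
\big\|e^{-iHT}|\nu\rangle\varphi_{-T/2}-|\nu\rangle\,s(K)\varphi_{T/2}\big\|\\
\le CT\,(Me^{-T/16}+b). \label{wp}
\end{multline}

Let $\Psi(t)$ be the integral (\ref{packet}) with the plane wave replaced by
$\Psi_E$. It is square integrable by Plancherel's theorem, and it obeys the
Schr\"odinger equation up to a term of norm at most $Cb$. Hence
$\|e^{-iHT}\Psi(-T/2)-\Psi(T/2)\|\le CTb$.

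The difference $\Psi(T/2)-|\nu\rangle s(K)\varphi_{T/2}$ is the same integral
taken over $(1-s)u_01_-+\xi_z$. Deform its contour into the lower semicircle
$|z|=\frac14$. With $y=|\im z|\le\frac14$ we have there
\begin{equation}
|e^{-Tz^2-izT/2}|=e^{-T/16+2Ty(y-1/4)}\le e^{-T/16}.
\end{equation}
On this arc $\im p_0\le-y/C$, so $\|u_01_-\|\le Cy^{-1/2}$, which is integrable
along the arc. The difference therefore has norm at most
$CT^{1/4}Me^{-T/16}$. The same bound holds for
$\Psi(-T/2)-|\nu\rangle\varphi_{-T/2}$, on using $(s-1)u_01_++\xi_z$ and the upper
semicircle. Adding the three errors proves eqn(\ref{wp}).

Now use the exact solution (\ref{scat}) with $\lambda=\lambda'=0$ and $\ell=N$.
Then $b=0$ and $M=Ce^{2N}$, while $T/16=4N$. For every $q$ the final state is
thus within $CNe^{-2N}$ of a vector in which the system is in $|\nu\rangle$.
Averaging over $q$,
\begin{equation}
1-\langle\nu|\rho_{fin}|\nu\rangle\le Ce^{-2N}. \label{dist}
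\end{equation}

\subsection{The Shift of the Pointer}
To find the dependence on $q$ we assemble an approximate solution from single
steps. Put $\lambda_0=\lambda_{n+1}=0$. For $j=0,\dots,n$ let $g_j$ equal
$\lambda_j$ to the left of $x_j$ and $\lambda_{j+1}$ to the right. Let $s_j,\xi_j$
be the data of eqn(\ref{scat}) for this step placed at the origin, with
$\ell=0$. They are bounded by $C$ and {\it do not depend on $q$}.

Let $\Psi_j$ be that solution, translated to $x_j$ and multiplied by $c_j$,
where
\begin{equation}
c_0=1,\qquad c_j=c_{j-1}s_{j-1}\exp(ip_{\lambda_j}l_j).
\end{equation}
With this choice the outgoing plane wave of $\Psi_{j-1}$ coincides with the
incoming plane wave of $\Psi_j$. Call it $v_j$, extended to the whole line, and
put
\begin{equation}
\tilde\Psi=\sum_{j=0}^n\Psi_j-\sum_{j=1}^nv_j .
\end{equation}
On the $i$-th interval the plane wave parts of the $\Psi_j$ are
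$v_1,\dots,v_n$ and one extra copy of $v_i$. This includes the outer intervals
$i=0$ and $i=n+1$. So $\tilde\Psi$ equals $v_i$ there, plus the tails
$\sum_jc_j\xi_j(x-x_j)$. Moreover
\begin{equation}
(H-z)\tilde\Psi=Q_S\Big[\sum_{j=0}^n(g-g_j)\Psi_j
-\sum_{j=1}^n(g-\lambda_j)v_j\Big].
\end{equation}
The plane waves cancel between the two sums, the extra copy of $v_i$ having
coefficient $g-\lambda_i=0$. What remains is
$Q_S\sum_jc_j(g-g_j)\xi_j(x-x_j)$. The factor $g-g_j$ vanishes within a distance
$d$ of $x_j$, and for real $z$ all momenta are real, so $|c_j|\le C^m$. We may
therefore take $b=C^me^{-d}$.

For complex $z$, eqn(\ref{p}) gives $|c_j|\le C^me^{0.7N}$, and every $v_j$ is
bounded on $[0,N]$ by $C^me^{1.4N}$. Thus $\tilde\Psi$ has the form (\ref{form})
with $M=C^me^{2N}$. Its transmission amplitude is
\begin{equation}
c_ns_ne^{-ip_0N}=S(z)\,e^{iqD(z)},\qquad D=\sum_{j=1}^nw_jp_{\lambda_j},
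\end{equation}
where $S$ does not depend on $q$. By eqn(\ref{wp}), the final state of system,
clock and pointer is within $\beta=C^mNe^{-d}$ of
\begin{equation}
|\nu\rangle\;S(K)\,e^{iQ_AD(K)}\,\varphi_{T/2}\,\chi . \label{final}
\end{equation}

In this vector $K$ takes only values $|E|\le\frac14$, and for each of them $R_A$
is shifted rigidly by $D(E)$. Eqn(\ref{p}) allows us to apply
eqn(\ref{riesz}) to $f(\lambda)=p_\lambda$, with the result
\begin{equation}
\Big|D(E)+\frac{4a}{\pi(1-E^2)}\Big|\le\frac\epsilon4 .
\end{equation}
Whenever $|R_A-D(E)|\le\epsilon$, the reading (\ref{read}) is therefore within
$5\pi\epsilon/16<\epsilon$ of $a$.

Without its cut-off, the Gaussian pointer state gives each of the events
$|Q_A|>d$ and $|R_A|>\epsilon$ the probability
${\rm erfc}\sqrt{\epsilon d}\le e^{-\epsilon d}$. Since $\epsilon d\ge1$, the part
of $\chi$ with $|R_A|>\epsilon$ has norm at most $3e^{-\epsilon d/2}$. The vector
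(\ref{final}) has norm at most $1+\beta$, so for the true final state
\begin{equation}
{\rm Prob}(|\hat a-a|>\epsilon)^{1/2}\le\beta+3(1+\beta)e^{-\epsilon d/2}.
\label{fail}
\end{equation}

\subsection{Choice of Parameters}
Take
\begin{equation}
d=C_1\left(\frac1\epsilon\ln\frac1\eta+\frac1m\ln\frac1\delta\right)
\end{equation}
with $C_1$ a sufficiently large absolute constant. Since $m\le C/\epsilon$ and
$N=10md$, we then have $\beta\le e^{-d/2}$. Eqn(\ref{fail}) bounds the failure
probability by $49e^{-\epsilon d}\le\eta$, and eqn(\ref{dist}) bounds the
disturbance by $Ce^{-20md}\le\delta$. So eqn(\ref{task}) holds for every
admissible system. Restoring $\Delta$, the duration is
\begin{equation}
T=\frac{1280\,md}\Delta
=\frac{1280\,C_1}\Delta\left(\frac m\epsilon\ln\frac1\eta+\ln\frac1\delta\right).
\end{equation}
As $m\le C\ln(1/\epsilon)$, this completes the proof of eqn(\ref{main}).

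\subsection{Practical Significance}
For a single system the risk of destroying the state is never zero, as
\cite{hd} maintained. It is, however, cheap to reduce. In a time of the order
already needed for precision $\epsilon$, it can be brought down to
$\exp[-\epsilon^{-1}\ln(1/\epsilon)\ln(1/\eta)]$.

The constants above have not been optimised, and they are too crude for the
design of an experiment. The factor $\ln(1/\epsilon)$ is forced by systems with
many levels, and is not claimed for a lone spin-1/2. Both lower bounds assume
that the apparatus acts on the system only through the measured observable.
They do not apply to the more powerful access of \cite{ck,wy}, and our
comparison with eqn(\ref{ck}) concerns evolution time, not the number of
gates.

The dispersion law in eqn(\ref{H}) is an idealisation. Its main features, a
narrow band and one-way propagation, are shared by the chiral edge states of
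cold atoms in topological optical lattices. Whether such atoms can serve as
the clock is a question we have not analysed.

\end{document}
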